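\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\uR}{\underline{\mathcal R}}
\newcommand{\Db}{\mathcal D^{\mathrm{blanket}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\ii}{\mathrm i}

\title{Analysis of Shuffling via Laplace Inversion:\\
A Short Proof of the Shuffling Delta Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shuffling the outputs of a local randomizer strengthens its privacy, even when
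the randomizer is not purely locally differentially private. Takagi and Liew
quantified this effect. They showed that $\delta\approx\alpha/n$ is reached at a
privacy level lying between two explicit curves, determined by two \emph{shuffle
indices}. Their proof treats continuous and bounded randomizers separately, using
a high-order Edgeworth expansion for the first and a moderate deviation theorem
for the second. We give a short proof that has no cases and invokes no limit
theorem. Its tools are Taylor's formula and Fourier inversion, and it works
because the Laplace transform $1/z^2$ of the positive part is integrable along
vertical lines. The proof needs only a uniform bound on third moments, in place
of all moments and a structural condition. An example shows that no lower moment
is enough.
\end{abstract}

\section{Introduction}

In the shuffle model, each of $n$ users randomizes one data item, and the analyst
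receives the messages in random order. The loss of the order amplifies
differential privacy (DP)~\cite{erlingsson,balle}. To compare local randomizers,
one wants the size of this amplification with its leading constant, including for
randomizers such as the Gaussian mechanism that have no pure local DP guarantee.

Takagi and Liew~\cite{takagi} attach to a local randomizer two numbers
$\chi_\lo\le\chi_\up$, its shuffle indices. Their main theorem, the
\emph{shuffling delta band}, states that the shuffled mechanism has
$\delta=\frac{\alpha}{n}(1+o(1))$ at some $\varepsilon$ between
$\varepsilon_n(\alpha,\chi_\up)$ and $\varepsilon_n(\alpha,\chi_\lo)$. Here
$\varepsilon_n(\alpha,\chi)\approx\chi^{-1}\sqrt{\log n/n}$ is given in closed
form.

\paragraph{The blanket divergence and its tail.}
The privacy profile is bounded on both sides by \emph{blanket
divergences}~\cite{balle,su}. These have the form
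$\frac1n\E(Z_1+\dots+Z_n)_+$ with i.i.d.\ summands of negative mean. In the
relevant regime, the origin lies about $\sqrt{\log n}$ standard deviations above
the mean of the sum. One therefore needs a normal approximation with small
\emph{relative} error far in the tail. The summands may be lattice-valued or lack
exponential moments, and the estimate must survive a supremum over inputs.

The proof in~\cite{takagi} uses two representations of the blanket divergence.
For summands with a continuous component, it applies an Edgeworth expansion of
arbitrarily high order~\cite{angst}, estimates each correction term, and extracts
the main term from a cancellation. For bounded summands, it integrates
Slastnikov's moderate deviation theorem~\cite{slastnikov}. In both cases a further
step removes the dependence of the variance on $\varepsilon$.

\paragraph{Our goal and approach.}
Both of these limit theorems approximate a distribution function, which is more
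than the problem requires. The Laplace transform of a step function is $1/z$,
which is not integrable along a vertical line. The transform of $a\mapsto a_+$ is
$1/z^2$, which is. So if we invert the transform of the positive part directly,
the high frequencies are handled by the trivial bound
$|\E e^{zS}|\le\E e^{(\operatorname{Re}z)S}$. No smoothness of the distribution is
involved. At low frequencies a second-order Taylor expansion suffices.

\subsection*{Related Work and Our Contributions}

The band theorem, the shuffle indices, the leading term of the blanket divergence
and its inversion by the Lambert function are all due to Takagi and
Liew~\cite{takagi}. Theirs is the only earlier proof we know; their later
paper~\cite{takagi2} quotes the resulting bounds. The upper blanket bound is due
to Balle et al.~\cite{balle}. The lower bound, and the form of the summands that
we use, are from Su et al.~\cite{su}. We reprove both bounds for completeness.
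Shvets~\cite{shvets} obtains Gaussian privacy curves for finite alphabets at the
smaller scale $\varepsilon=O(n^{-1/2})$, which does not reach $\delta=\alpha/n$.

Our tools are classical. The inversion formula is a special case of
Pinelis~\cite[Theorem~1]{pinelis}. Alghamdi et al.~\cite{alghamdi} use contour
integrals through a saddle point to approximate privacy curves under composition.
Truncating and then tilting exponentially is the standard approach to moderate
deviations under finitely many moments; see~\cite{rubin,michel} for such results
on tail probabilities.

\paragraph{Our contributions.}
\begin{itemize}
\item We prove the band theorem (Theorem~\ref{thm:band}) from one elementary
estimate (Lemma~\ref{lem:main}). The same estimate gives the asymptotic expansion
and the privacy profile bounds of~\cite{takagi} over their whole range of
$\varepsilon$.
\item We weaken the hypothesis of the band theorem to a third moment bound,
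uniform over the inputs.
\item We show that the exponent three cannot be lowered and that the uniformity
cannot be dropped (Proposition~\ref{prop:sharp}).
\end{itemize}

\section{Preliminaries}

\paragraph{Notations}
We write $a_+=\max\{a,0\}$. The variable $N$ is standard normal, with density
$\varphi$. The Lambert function $W$ is the inverse of $s\mapsto se^s$ on
$(0,\infty)$. Integrals over the output space $\mathcal Y$ are taken with respect
to a fixed reference measure, such as counting or Lebesgue measure.

\subsection{Differential Privacy and Shuffling}

\begin{definition}[Local randomizer and blanket]
A local randomizer $\cR$ assigns to each input $x\in\mathcal X$ a probability
density $\cR_x$ on $\mathcal Y$. Put $\uR(y):=\inf_x\cR_x(y)$. The blanket mass is
$\gamma:=\int\uR$, and the blanket distribution is
$\cR_{\mathrm{BG}}:=\uR/\gamma$.
\end{definition}

\begin{definition}[Shuffled mechanism and privacy profile]
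On a dataset $x_{1:n}$, the mechanism $\mathcal M=\mathcal S\circ\cR^n$ draws
independent messages from $\cR_{x_1},\dots,\cR_{x_n}$ and outputs them in
uniformly random order. Its privacy profile is
\[
\delta_n(\varepsilon):=\sup_{x_{1:n}\simeq x'_{1:n}}
\mathcal D_{e^\varepsilon}\bigl(\mathcal M(x_{1:n})\,\|\,\mathcal M(x'_{1:n})\bigr),
\]
where $\simeq$ relates datasets that differ in one entry, and
\[
\mathcal D_{e^\varepsilon}(P\|Q):=\int(dP-e^\varepsilon dQ)_+
=\sup_A\bigl(P(A)-e^\varepsilon Q(A)\bigr).
\]
\end{definition}

By the last expression, $\delta_n$ is nonincreasing and $1$-Lipschitz as a
function of $e^\varepsilon$. In particular, it is continuous.

\begin{definition}[Blanket divergence]\label{def:blanket}
A \emph{triple} $T=(x,x',q)$ consists of two inputs and a function $q\ge0$ with
$\int q\le1$, such that $\cR_x$ and $\cR_{x'}$ vanish almost everywhere on
$\{q=0\}$. Extend $q$ to a probability distribution $\hat q$ by giving the missing
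mass to a new symbol $\bot$. Let $r_x:=\cR_x/q$ on $\{q>0\}$, and let $r_x:=0$
elsewhere, including at $\bot$. For $Y\sim\hat q$, set
\[
Z:=r_x(Y)-e^\varepsilon r_{x'}(Y),\qquad
\Db_{n,\varepsilon}(T):=\frac1n\,\E(Z_1+\dots+Z_n)_+,
\]
where the $Z_k$ are independent copies of $Z$. We also set
\[
v(T):=\E\bigl(r_x(Y)-r_{x'}(Y)\bigr)^2=\int\frac{(\cR_x-\cR_{x'})^2}{q},
\qquad
K_p(T):=\E\bigl[r_x(Y)^p+r_{x'}(Y)^p\bigr]=\int\frac{\cR_x^p+\cR_{x'}^p}{q^{p-1}}.
\]
\end{definition}

To compare with~\cite{takagi}, take $q=\gamma\cR_{\mathrm{ref}}$ for a reference
distribution $\cR_{\mathrm{ref}}$ and any $\gamma\in(0,1]$. Then $Z$ is
$l_\varepsilon/\gamma$ with probability $\gamma$ and is $0$ otherwise, where
$l_\varepsilon=(\cR_x-e^\varepsilon\cR_{x'})/\cR_{\mathrm{ref}}$ is evaluated at a
sample from $\cR_{\mathrm{ref}}$. Hence $\Db_{n,\varepsilon}(T)$ is their blanket
divergence, and $v(T)^{-1/2}=\sqrt{\gamma/\mathrm{Var}(l_0)}$ is their index
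$\chi$.

\subsection{Local Randomizers with Three Moments}

\begin{assumption}[Moment condition]\label{ass}
The distributions $\cR_x$ are not all equal, each vanishes almost everywhere on
$\{\uR=0\}$, and
\[
\sup_{x\in\mathcal X}\int\frac{\cR_x^3}{\uR^2}<\infty .
\]
\end{assumption}

This follows from the regularity conditions that define the class $\mathfrak R$
in~\cite{takagi}. Their variance condition requires $\mathrm{Var}(l_0)>0$ and
$\int\cR_x^2/\cR_{\mathrm{BG}}<\infty$, which give our first two requirements.
Their uniform moment condition bounds every moment of $l_\varepsilon$ for
$|\varepsilon|\le\rho_0$. It gives our third requirement, because for the
reference $\cR_{\mathrm{BG}}$ we have
\[
\frac{\cR_{x'}}{\cR_{\mathrm{BG}}}=\frac{l_0-l_{\rho_0}}{e^{\rho_0}-1}.
\]
Here their moment bounds are read as uniform over the inputs, which is how they
are used in~\cite[Appendix~A.2, Step~1]{takagi}. This is automatic for finite
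$\mathcal X$, and without it the band theorem is false
(Proposition~\ref{prop:sharp}). We never use their structural condition, that
$l_\varepsilon$ is bounded or has a continuous component.

For example, every nontrivial pure local DP randomizer satisfies
Assumption~\ref{ass}, since $\cR_x/\uR$ is uniformly bounded. So does the
generalized Gaussian mechanism $\cR_x(y)\propto\exp(-|(y-x)/c|^\beta)$ with
$x\in[0,1]$. In that case $\cR_x^3/\uR^2$ is at most a constant times the
integrable function
$\exp\bigl(c^{-\beta}[2(|y|+1)^\beta-3(|y|-1)_+^\beta]\bigr)$.

\section{Analysis of Shuffling via Laplace Inversion}

We recall how blanket divergences bound the privacy profile, and then evaluate the
largest blanket divergence in a family. The band theorem follows from these two
facts. The last subsection examines the moment condition.

\subsection{Review of Blanket Divergence}

\begin{definition}[Shuffle indices~\cite{takagi}]
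For a family $\mathcal F$ of triples, let
$\chi(\mathcal F):=(\sup_{T\in\mathcal F}v(T))^{-1/2}$. The lower and upper
shuffle indices are $\chi_\lo:=\chi(\mathcal F_\lo)$ and
$\chi_\up:=\chi(\mathcal F_\up)$, where
\[
\mathcal F_\lo:=\{(x,x',\uR):x\ne x'\},\qquad
\mathcal F_\up:=\{(x,x',\cR_{x_0}):x\ne x',\ x_0\in\mathcal X\}.
\]
\end{definition}

Replacing $\uR$ by $\cR_{x_0}\ge\uR$ can only decrease $v$ and $K_p$. Thus, under
Assumption~\ref{ass}, $K_3$ is bounded on both families. Since
$v\le K_2\le2+K_3$, we also get $0<\chi_\lo\le\chi_\up<\infty$.

\begin{lemma}[Blanket bounds~\cite{balle,su}]\label{lem:sandwich}
Under Assumption~\ref{ass}, for all $n\ge1$ and $\varepsilon\ge0$,
\[
\sup_{T\in\mathcal F_\up}\Db_{n,\varepsilon}(T)\;\le\;\delta_n(\varepsilon)
\;\le\;\sup_{T\in\mathcal F_\lo}\Db_{n,\varepsilon}(T).
\]
\end{lemma}

Appendix~\ref{app:sandwich} recalls the short argument.

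\subsection{Analysis of Blanket Divergence}

For $\varepsilon,\chi>0$, the leading term will be
\begin{equation}\label{eq:g}
g_n(\varepsilon;\chi):=\frac{\varphi(t)}{\chi\,t^2\sqrt n},
\qquad\text{where } t:=\chi\,(e^\varepsilon-1)\sqrt n .
\end{equation}

\begin{lemma}[Worst-case blanket divergence]\label{lem:main}
Let $p\ge3$. Let $\mathcal F$ be a family of triples on which $K_p$ is bounded
and $v$ is not identically zero, and put $\chi:=\chi(\mathcal F)$. If
$\varepsilon_n>0$ satisfies $\varepsilon_n=\omega(n^{-1/2})$ and
$\varepsilon_n=O(\sqrt{\log n/n})$, then
\[
\sup_{T\in\mathcal F}\Db_{n,\varepsilon_n}(T)
=g_n(\varepsilon_n;\chi)\bigl(1+o(1)\bigr)+o\bigl(n^{-(p-1)/2}\bigr).
\]
\end{lemma}

The proof is in Appendix~\ref{app:main}. We cap the summands slightly above
$\sqrt n$, so that their sum has a Laplace transform. We then compare this
transform with that of a Gaussian along a vertical line. The line is the same for
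all triples in the family: it passes through the optimal Chernoff parameter for
the largest variance. Every error is therefore measured against the worst-case
main term. This is why we need no lower bound on $v(T)$, which tends to zero as
$x'\to x$ for the Gaussian mechanism.

\begin{remark}[All moments]
Suppose that $K_p$ is bounded for every $p$. In the range of the lemma we have
$t^2=O(\log n)$, so $g_n\ge n^{-C}$ for some $C$ and all large $n$. Taking $p$
large then removes the additive error. Moreover
$n(e^{\varepsilon_n}-1)^2-n\varepsilon_n^2=O(n\varepsilon_n^3)\to0$, so
\[
\sup_{T\in\mathcal F}\Db_{n,\varepsilon_n}(T)
=\frac{\varphi(\chi\varepsilon_n\sqrt n)}{\chi^3\varepsilon_n^2n^{3/2}}
\bigl(1+o(1)\bigr).
\]
When $\mathcal F$ is a single triple, this is the asymptotic expansion
of~\cite{takagi}, and it involves only the moments of that triple. For
$\mathcal F_\up$ and $\mathcal F_\lo$, together with Lemma~\ref{lem:sandwich}, it
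gives their privacy profile bounds.
\end{remark}

\subsection{Main Result}

For $p=3$ the additive error in Lemma~\ref{lem:main} is $o(1/n)$, which is exactly
what the target $\delta=\alpha/n$ allows.

\begin{theorem}[Shuffling delta band]\label{thm:band}
Let $\cR$ satisfy Assumption~\ref{ass}, and fix $\alpha>0$. For $\chi>0$, define
\[
\varepsilon_n(\alpha,\chi):=\log\left(1+\sqrt{\frac{2}{\chi^2n}\,
W\!\left(\frac{\sqrt n}{2\alpha\chi\sqrt{2\pi}}\right)}\right).
\]
Then there are numbers
$\varepsilon_n^*\in[\varepsilon_n(\alpha,\chi_\up),\,\varepsilon_n(\alpha,\chi_\lo)]$
such that $\delta_n(\varepsilon_n^*)=\frac{\alpha}{n}(1+o(1))$ as $n\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:band}. The number $\varepsilon_n(\alpha,\chi)$
solves $g_n(\varepsilon;\chi)=\alpha/n$. The two lemmas therefore control
$\delta_n$ at the two ends of the band, and continuity supplies
$\varepsilon_n^*$.

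\subsection{Sharpness of the Moment Condition}

The next result is not used in the proof of Theorem~\ref{thm:band}.

\begin{proposition}\label{prop:sharp}
There is a local randomizer with pairwise distinct $\cR_x$ and
$0<\chi_\lo\le\chi_\up<\infty$ such that:
\begin{enumerate}
\item[(i)] for each $x$, the ratio $\cR_x/\uR$ is bounded;
\item[(ii)] $\sup_x\int\cR_x^p/\uR^{p-1}<\infty$ for every $1\le p<3$;
\item[(iii)] $n\,\delta_n(\varepsilon_n(\alpha,\chi_\lo))\to\infty$ for every
$\alpha>0$.
\end{enumerate}
\end{proposition}

The construction is in Appendix~\ref{app:sharp}. Since $\delta_n$ is
nonincreasing, (iii) rules out every point of the band. By (ii), a uniform moment
bound of order below three is not sufficient. By (i), neither is the boundedness
of $l_\varepsilon$ for each pair and each reference distribution separately.

\section{Limitation and Conclusion}

Like the original theorem, our result is asymptotic and concerns a fixed
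randomizer. It does not replace the numerical accountant of~\cite{takagi} at a
given $n$, and it does not locate $\varepsilon_n^*$ within the band when
$\chi_\lo<\chi_\up$. It does show that the band depends on no fine property of
the output distribution. Three moments suffice, and discrete and continuous
randomizers are covered by the same calculation.

\appendix

\section{Missing Proofs}

\subsection{The proof of Lemma~\ref{lem:sandwich}}\label{app:sandwich}

\begin{proof}
Given a triple $T=(x,x',q)$, let $P_x$ be the law obtained by shuffling one sample
from $\cR_x$ with $n-1$ independent samples from $\hat q$. The first sample lands
in a uniform position, so $P_x$ has density $\frac1n\sum_kr_x(y_k)$ with respect
to $\hat q^{\otimes n}$. Hence
\[
\mathcal D_{e^\varepsilon}(P_x\|P_{x'})=\Db_{n,\varepsilon}(T).
\]
For $q=\cR_{x_0}$ we have $P_x=\mathcal M(x,x_0,\dots,x_0)$, which proves the
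lower bound.

For the upper bound, take $q=\uR$. By symmetry, we may assume that the datasets
are $(x,x_2,\dots,x_n)$ and $(x',x_2,\dots,x_n)$. User $k\ge2$ can sample from
$\cR_{x_k}$ by drawing from $\hat q$ and, if the result is $\bot$, replacing it
with a sample from $(\cR_{x_k}-\uR)/(1-\gamma)$. The first draws of these users are
i.i.d. So, given the multiset of all $n$ messages before replacement, the set of
users who drew $\bot$ is uniform among the subsets of $\{2,\dots,n\}$ of the
observed size. Thus $\mathcal M(x,x_2,\dots,x_n)$ is obtained from $P_x$ by
choosing such a subset, making its replacements, and shuffling again. This random
map does not depend on $x$, and applying one random map to two distributions
cannot increase $\mathcal D_{e^\varepsilon}$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:main}}\label{app:main}

We use the following identity~\cite{pinelis}. If $\lambda>0$ and $V$ is a real
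random variable with $\E e^{\lambda V}<\infty$, then
\begin{equation}\label{eq:inv}
\E V_+=\frac1{2\pi}\int_{\mathbb R}\frac{\E e^{zV}}{z^2}\,du,
\qquad z=\lambda+\ii u .
\end{equation}
Indeed, the continuous integrable function $a\mapsto a_+e^{-\lambda a}$ has the
integrable Fourier transform $\int_0^\infty ae^{-za}\,da=z^{-2}$. Fourier inversion
gives $a_+=\frac1{2\pi}\int e^{za}z^{-2}\,du$, and Fubini's theorem
gives~\eqref{eq:inv}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Throughout, $n$ is large, and all estimates are uniform in $T\in\mathcal F$ and in
$z$. Write $v=v(T)\le\chi^{-2}$, and set
\[
\theta:=e^{\varepsilon_n}-1,\qquad t:=\chi\theta\sqrt n,\qquad
\lambda:=\chi^2\theta=\frac{\chi t}{\sqrt n},\qquad
\tau:=\sqrt n\,(\log n)^{1/4}.
\]
By hypothesis, $t\to\infty$ and $t=O(\sqrt{\log n})$. Hence
$1\le\lambda\tau=O((\log n)^{3/4})$, and so $e^{\lambda\tau}=n^{o(1)}$. We have
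$Z=(r_x-r_{x'})(Y)-\theta r_{x'}(Y)$, where $r_x(Y)$ and $r_{x'}(Y)$ have mean one
and bounded $p$-th moments. Therefore
\begin{equation}\label{eq:moments}
\E Z=-\theta,\qquad \E Z^2=v+O(\theta),\qquad \E|Z|^3+\E|Z|^p=O(1).
\end{equation}
We compare
\[
S:=\sum_{k=1}^n\min\{Z_k,\tau\}\qquad\text{with}\qquad G:=\sqrt{nv}\,N-n\theta .
\]

\medskip\noindent\textbf{Step 1: Truncation.}
The map $a\mapsto a_+$ is $1$-Lipschitz, so
\begin{equation}\label{eq:trunc}
\Bigl|\Db_{n,\varepsilon_n}(T)-\tfrac1n\E S_+\Bigr|\le\E(Z-\tau)_+
\le\frac{\E|Z|^p}{\tau^{p-1}}=o\bigl(n^{-(p-1)/2}\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: Taylor expansion.}
Let $\operatorname{Re}z=\lambda$. For every real $a$,
\[
\bigl|e^{z\min\{a,\tau\}}-1-za-\tfrac12z^2a^2\bigr|\le4e^{\lambda\tau}|za|^3 .
\]
For $a\le\tau$ this is Taylor's formula, because the exponential has modulus at
most $e^{\lambda\tau}$ on the segment from $0$ to $za$. For $a>\tau$ we have
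$|za|\ge\lambda\tau\ge1$, so each of the four terms on the left has modulus at
most $e^{\lambda\tau}|za|^3$.

Put $a=Z$ and take expectations. By~\eqref{eq:moments} and
$\theta\le|z|/\chi^2$,
\[
\E e^{z\min\{Z,\tau\}}=1+h+O\bigl(e^{\lambda\tau}|z|^3\bigr),
\qquad h:=-\theta z+\tfrac12vz^2=O(|z|^2).
\]
Suppose that $|z|\le n^{-3/8}$. Then $e^h=1+h+O(|z|^4)$ is close to $1$, and
$e^{\lambda\tau}|z|^3\le n^{-9/8+o(1)}$. So the expectation equals
$e^h(1+O(n^{-10/9}))$. Since $e^{nh}=\E e^{zG}$, taking $n$-th powers gives
\begin{equation}\label{eq:low}
\E e^{zS}=\E e^{zG}\,\bigl(1+O(n^{-1/9})\bigr)
\qquad\text{for }\operatorname{Re}z=\lambda,\ |z|\le n^{-3/8}.
\end{equation}

\medskip\noindent\textbf{Step 3: Inversion.}
We have $\lambda\le\frac12n^{-3/8}$, so \eqref{eq:low} applies at $z=\lambda$.
Hence, on the whole line $z=\lambda+\ii u$,
\[
|\E e^{zG}|\le\E e^{\lambda G}=e^{-n\theta\lambda+nv\lambda^2/2}\le e^{-t^2/2},
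\qquad
|\E e^{zS}|\le\E e^{\lambda S}\le2e^{-t^2/2}.
\]
Apply~\eqref{eq:inv} to $S$ and to $G$, and subtract. Where
$|u|\le\frac12n^{-3/8}$, use~\eqref{eq:low} together with
$\int_{\mathbb R}|z|^{-2}du=\pi/\lambda=O(\sqrt n)$. On the remaining range, use
the two bounds just displayed; there $\int|z|^{-2}du\le4n^{3/8}$. This gives
\begin{equation}\label{eq:compare}
\tfrac1n\,|\E S_+-\E G_+|
=\frac{e^{-t^2/2}}{n}\,O\bigl(n^{-1/9}\sqrt n+n^{3/8}\bigr)
=g_n(\varepsilon_n;\chi)\,O\bigl(t^2n^{-1/9}\bigr),
\end{equation}
which is $o(g_n(\varepsilon_n;\chi))$ because $t^2=O(\log n)$.

\medskip\noindent\textbf{Step 4: The Gaussian term.}
For each value of $N$, the quantity $G_+$ is continuous and nondecreasing in $v$.
The supremum of $v$ over $\mathcal F$ is $\chi^{-2}$. By monotone convergence and
the substitution $N=t+s/t$,
\begin{equation}\label{eq:gauss}
\sup_{T\in\mathcal F}\tfrac1n\E G_+
=\frac{\E(N-t)_+}{\chi\sqrt n}
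=\frac{\varphi(t)}{\chi\,t^2\sqrt n}\int_0^\infty s\,e^{-s-s^2/(2t^2)}\,ds
=g_n(\varepsilon_n;\chi)\bigl(1+o(1)\bigr),
\end{equation}
since $t\to\infty$. The lemma follows from~\eqref{eq:trunc}, \eqref{eq:compare}
and~\eqref{eq:gauss}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:band}}\label{app:band}

\begin{proof}
With $t$ as in~\eqref{eq:g}, the equation $g_n(\varepsilon;\chi)=\alpha/n$ reads
\[
\frac{t^2}{2}\,e^{t^2/2}=\frac{\sqrt n}{2\alpha\chi\sqrt{2\pi}} .
\]
Its positive solution is $\varepsilon=\varepsilon_n(\alpha,\chi)$. This number is
decreasing in $\chi$. It is $\Theta(\sqrt{\log n/n})$, because $W(s)\sim\log s$ as
$s\to\infty$. Write
$\varepsilon_n^-:=\varepsilon_n(\alpha,\chi_\up)\le
\varepsilon_n^+:=\varepsilon_n(\alpha,\chi_\lo)$.
Apply Lemma~\ref{lem:main} with $p=3$ to $\mathcal F_\up$ at $\varepsilon_n^-$,
and to $\mathcal F_\lo$ at $\varepsilon_n^+$. By Lemma~\ref{lem:sandwich},
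\begin{equation}\label{eq:ends}
\delta_n(\varepsilon_n^-)\ge\frac\alpha n\bigl(1-o(1)\bigr),\qquad
\delta_n(\varepsilon_n^+)\le\frac\alpha n\bigl(1+o(1)\bigr).
\end{equation}
The function $\delta_n$ is continuous and nonincreasing, so it maps
$[\varepsilon_n^-,\varepsilon_n^+]$ onto
$[\delta_n(\varepsilon_n^+),\delta_n(\varepsilon_n^-)]$. By~\eqref{eq:ends}, the
distance from $\alpha/n$ to this interval is $o(1/n)$. Take $\varepsilon_n^*$ to be
a preimage in $[\varepsilon_n^-,\varepsilon_n^+]$ of its point nearest to
$\alpha/n$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

\begin{proof}
Let $\mathcal X=\mathcal Y=\{0,1,2,\dots\}$. For $j\ge1$, put $b_j:=j^28^{-j}$ and
$a_j:=2^jb_j\le\frac14$. Then $\sum_jb_j=72/343<1$. Let $\cR_0$ give mass $b_j$ to
each $j\ge1$ and the remaining mass to $0$. On input $j\ge1$, the randomizer
outputs $j$ with probability $a_j$, and otherwise samples from $\cR_0$. These
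distributions are pairwise distinct, and $\uR\ge\frac34\cR_0$.

The ratio $\cR_j/\cR_0$ is at most $2^{j+1}$ at $j$ and at most $1$ elsewhere.
This proves (i). It also gives
\[
\int\frac{\cR_j^p}{\cR_0^{p-1}}\le1+2^p\,j^2\,2^{(p-3)j},
\]
which proves (ii). The case $p=2$ shows that $\chi_\lo>0$.

For (iii), let $\varepsilon=\varepsilon_n(\alpha,\chi_\lo)$, so that
$\theta:=e^\varepsilon-1=\Theta(\sqrt{\log n/n})$. For large $n$, choose $j$ with
$2n\theta\le2^j<4n\theta$. Then $j=\Theta(\log n)$ and $4^j=\Theta(n\log n)$, so
$a_j=\Theta(\log n/n)$ and $nb_j\to0$. Consider the event that some message equals
$j$. On the dataset $(0,\dots,0)$ it has some probability $s\le nb_j$. On
$(j,0,\dots,0)$ it has probability $a_j+(1-a_j)s$. Therefore
\[
\delta_n(\varepsilon)\ge a_j-(a_j+\theta)s
\ge a_j\bigl(1-nb_j-n\theta2^{-j}\bigr)
\ge a_j\bigl(\tfrac12-o(1)\bigr)=\Omega\Bigl(\frac{\log n}{n}\Bigr).\qedhere
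\]
\end{proof}

\end{document}
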